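\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\dip}{\upsilon}
\newcommand{\dips}{\upsilon_{\mathrm{s}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
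\newcommand{\cS}{\mathcal{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Killip--Simon theorems on finite gap sets]{Trace formulas and Killip--Simon theorems for generalized indefinite strings on finite gap sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every unbounded finite gap set, we characterize the Weyl--Titchmarsh functions of those generalized indefinite strings and $2\times2$ canonical systems whose coefficients approach the reflectionless ones in a square summable way. The two Szeg\H{o}-type theorems of Eckhardt and Kostenko are the case of a single gap containing zero. Our general theorem allows any finite number of gaps, and zero may belong to the spectrum. The proof rests on a trace formula whose local density is a sum of squares. An example shows that the characterization fails for infinitely many gaps.
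\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A \emph{generalized indefinite string} $(L,\omega,\dip)$, as introduced by Eckhardt and Kostenko in~\cite{EK16}, consists of a length $L\in(0,\infty]$, a real distribution $\omega\in H^{-1}_{\mathrm{loc}}[0,L)$ and a positive Borel measure $\dip$ on $[0,L)$. It encodes the spectral problem
\[
-f''=z\,\omega f+z^2\dip f.
\]
We write $\Wr$ for the normalized anti-derivative of $\omega$ and decompose $d\dip=\varrho^2dx+d\dips$ with $\varrho\ge0$ and $\dips$ singular. The Weyl--Titchmarsh function $m$ determines the string, and every Herglotz--Nevanlinna function occurs. The two main theorems of~\cite{EK24} describe the functions $m$ of Hilbert--Schmidt perturbations of two explicit strings, with spectra $[\alpha,\infty)$ and $\R\backslash(-\beta,\beta)$, where $\alpha,\beta>0$. Our aim is to replace these two sets with an arbitrary unbounded set that has finitely many gaps.

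Let $\hR=\R\cup\{\infty\}$ and let $\dist$ denote the chordal distance. By a \emph{finite gap set} we mean a set $E\subsetneq\hR$ that contains $\infty$ and is a union of $n\ge1$ disjoint nondegenerate closed arcs. Its \emph{gaps} are the $n$ components of $\hR\backslash E$.

\begin{definition}\label{defKS}
A Herglotz--Nevanlinna function $m$ belongs to the \emph{Killip--Simon class} $\KS(E)$ if all the following conditions hold:
\begin{enumerate}[label=(\roman*)]
\item It extends meromorphically to $\C\backslash E$ with $m(\bar z)=\overline{m(z)}$.
\item Its poles $\lambda$ in the gaps satisfy $\sum_\lambda\dist(\lambda,E)^{3/2}<\infty$.
\item Its boundary values satisfy
\[
\int_E\dist(\lambda,\hR\backslash E)^{1/2}\log\bigl(\im m(\lambda+\I0)\bigr)\frac{d\lambda}{1+\lambda^2}>-\infty.
\]
\end{enumerate}
\end{definition}

The unperturbed objects are most easily described as canonical systems
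\begin{equation}\label{CS}
f'=zJHf,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The \emph{Hamiltonian} $H$ is a locally integrable function on $[0,\infty)$ or $\R$ whose values are nonzero, real, non-negative $2\times2$ matrices and whose trace is not integrable near the infinite endpoints. The solution that is square integrable with respect to $H$ near $\pm\infty$ has initial value proportional to $(1,\mp m_\pm(z))^T$. On the half-line we write $m=m_+$. A Hamiltonian on $\R$ is called \emph{$E$-reflectionless} if its spectrum is $E\cap\R$ and $m_+=-\overline{m_-}$ almost everywhere on $E$. If $0\notin E$, we consider those with $m_+(0)=0$ and $m_-(0)=\infty$ and pass to string variables by
\begin{equation}\label{deftau}
x=\int_{-\infty}^sH_{22}(t)\,dt,\qquad \tau(x)=\frac{H_{12}(s)+\I\sqrt{\det H(s)}}{H_{22}(s)}.
\end{equation}
The set $\cT_E$ of the resulting functions $\tau$ is the \emph{isospectral torus}. Under the assumptions of the following theorem, these functions are smooth on $(0,\infty)$.

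\begin{theorem}\label{thmA}
Let $E$ be a finite gap set with $0\notin E$ such that $\infty$ is not an endpoint of any gap, except possibly the one containing zero. A Herglotz--Nevanlinna function $m$ is the Weyl--Titchmarsh function of a generalized indefinite string with $L=\infty$ and
\begin{equation}\label{condA}
\sum_{k=0}^\infty\inf_{\tau\in\cT_E}\int_{2^k}^{2^{k+2}}\bigl|\Wr(x)-c+\I\varrho(x)-\tau(x)\bigr|^2x\,dx+\int_{[0,\infty)}x\,d\dips(x)<\infty
\end{equation}
for some $c\in\R$ if and only if $m$ belongs to $\KS(E)$ and is analytic at zero.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $n=1$, then $\cT_E$ consists of a single function. It is $-1/(4\alpha x)$ for $E=[\alpha,\infty]$ and $\I/(2\beta x)$ for $E=\hR\backslash(-\beta,\beta)$. In these two cases, Theorem~\ref{thmA} reduces to the two main theorems of~\cite{EK24}.
\item In general, $\cT_E$ has dimension $n-1$, and the best approximant in~\eqref{condA} may drift with $k$.
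\end{enumerate}
\end{remark}

Our second theorem needs no assumption on $E$. To state it, we fix a rational Herglotz--Nevanlinna function
\begin{equation}\label{Delta}
\Delta(z)=2\cos\theta+\sum_{j=1}^n\frac{\gamma_j}{c_j-z},\qquad \theta\in[0,\pi],\quad\gamma_j>0,
\end{equation}
with $E=\Delta^{-1}([-2,2])$; see Section~\ref{secPre}. Let $\cV$ be the space of functions $K(z)=K_\infty+\sum_jK_j/(c_j-z)$ with real symmetric $2\times2$ coefficients, and put
\[
\cM=\{K\in\cV\,|\,\det K=1-\Delta^2/4\text{ and }K\ge0\text{ on }E\}.
\]
The Lax equation
\begin{equation}\label{Lax}
\partial_s(JK)=z\,[JK_\infty,JK]
\end{equation}
defines a flow $\Phi^s$ on $\cM$. We will see that the functions $H_K(s)=(\Phi^sK)(\infty)$ are, up to reparametrization, exactly the $E$-reflectionless Hamiltonians.

A \emph{root} of a real matrix $H\ge0$ is a row vector $\xi\in\C^2$ with
\begin{equation}\label{root}
\xi^*\xi=H+\I\sqrt{\det H}\,J.
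\end{equation}
It is unique up to a unimodular factor. Taking minima over all roots, we set
\[
d(H,\tilde H)=\min|\xi-\tilde\xi|,\qquad d_K(H,\tilde H)=\min|(\xi-\tilde\xi)A_K^{-1/2}|,\qquad A_K=\int_0^2H_K(s)\,ds.
\]
Thus $d_K$ is the Bures distance in a frame adapted to $K$.

\begin{theorem}\label{thmB}
Let $E$ be any finite gap set. The Weyl--Titchmarsh function of a Hamiltonian on $[0,\infty)$ belongs to $\KS(E)$ if and only if the Hamiltonian has a reparametrization $H$ on $[0,\infty)$ with
\begin{equation}\label{condB}
\sum_{k=0}^\infty\inf_{K\in\cM}\int_0^2d_K\bigl(H(k+s),H_K(s)\bigr)^2ds<\infty.
\end{equation}
\end{theorem}

Since every string is a canonical system, Theorem~\ref{thmB} also applies to strings of finite length and to strings without a spectral gap at zero. For instance, it includes $E=[0,\infty]$, the limiting case $\alpha=0$ that is excluded in~\cite{EK24}.

The natural next question is whether the number of gaps has to be finite. For the statement of Theorem~\ref{thmA}, it does.

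\begin{theorem}\label{thmC}
Let $I_0=(-1,1)$, let $I_j$ be the open interval with center $2+2^{-j}$ and radius $8^{-j}$ for $j\ge1$, and put $E=\hR\backslash\bigcup_{j\ge0}I_j$. There is a generalized indefinite string with $L=\infty$ and~\eqref{condA} whose Weyl--Titchmarsh function does not belong to $\KS(E)$.
\end{theorem}

We do not know a correct substitute for Theorem~\ref{thmA} on such sets.

\subsection{Earlier work}

Theorems of this kind go back to Killip and Simon~\cite{KS03,KS09}, whose scheme of step-by-step sum rules and semi-continuity we follow. Damanik, Killip and Simon~\cite{DKS} treated periodic Jacobi matrices and introduced sums of local distances to the isospectral torus; see~\cite{Mis} for a recent operator-valued extension. Yuditskii~\cite{Yud} solved the problem for Jacobi matrices on all bounded finite unions of intervals. For $E=\hR$, the class in Definition~\ref{defKS} becomes the Szeg\H{o} class, which was described by Bessonov and Denisov~\cite{BD20,BD21}; a corresponding sum rule is due to Damanik, Eichinger and Yuditskii~\cite{DEY}. Theorem~\ref{thmB} covers all the remaining finite unions of arcs. We are not aware of an earlier result of this type for a continuum problem with more than one gap.

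The closest works are~\cite{EK24} and~\cite{Yud}. From~\cite{Yud} we take the function $\Delta$, the passage to two-sided problems, and the idea that the entropy should decrease by a sum of squares. From~\cite{EK24} we take the factorization of the Weyl solution into an entire function and a Herglotz--Nevanlinna function. The description of finite gap systems by matrices with prescribed determinant is classical~\cite{Mum}; see~\cite{BLY,FR} for reflectionless canonical systems. The new ingredients are the density~\eqref{density}, its trace formula, and the proof that it controls the distance to $\cM$. We use neither the theorem of~\cite{Yud} nor matrix-valued sum rules.

\subsection{The Camassa--Holm flow}

In~\cite[Section~13]{EK24}, the phase space $\mathcal D$ of the conservative Camassa--Holm flow is identified with a set of strings, and through them with the Poisson finite measures $\rho$ whose support omits zero. The flow multiplies $\rho$ by $\E^{-t/(2\lambda)}$. This factor is bounded above and below on the support of $\rho$, so it preserves the conditions in Definition~\ref{defKS}.

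\begin{corollary}
For $E$ as in Theorem~\ref{thmA}, the set of all elements of $\mathcal D$ whose string satisfies~\eqref{condA} is invariant under the conservative Camassa--Holm flow.
\end{corollary}

\subsection{Outline of this article}

Section~\ref{secPre} introduces the density and Section~\ref{secM} studies $\cM$. The trace formula is proved in Section~\ref{secTrace}, with the function theory deferred to Appendix~\ref{appA}. Sections~\ref{secNec} and~\ref{secSuf} contain the two halves of the argument, from which Theorems~\ref{thmB} and~\ref{thmA} are deduced in Sections~\ref{secB} and~\ref{secA}. Theorem~\ref{thmC} is proved in Section~\ref{secC}. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on running indices or positions.

\section{Preliminaries}\label{secPre}

We use the following standard facts; see~\cite[Chapters~3--5]{Rem18}. Solutions $f$ and $\tilde f$ of~\eqref{CS} with parameters $z$ and $\zeta$ satisfy
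\begin{equation}\label{Green}
(f^TJ\tilde f)'=(z-\zeta)f^TH\tilde f.
\end{equation}
Since $\tr H$ is not integrable, there is no $z\in\C$ for which all solutions are square integrable. Moreover, the Weyl--Titchmarsh functions of all Hamiltonians that agree with $H$ on $[0,s]$ tend to $m$ as $s\to\infty$. The function $m$ determines $H$ up to reparametrization. Let $T(z,s)$ be the matrix solution with $T(z,0)=I$ and let $g\in\mathrm{SL}(2,\R)$. Every entry of $gT(\cdot,s)$ that does not vanish identically is a real entire function of Cartwright class, with only real zeros and with exponential type $\int_0^s\sqrt{\det H}$.

A matrix $g\in\mathrm{SL}(2,\R)$ acts as a \emph{gauge transformation} by
\[
f\mapsto gf,\qquad H\mapsto g^{-T}Hg^{-1},\qquad\xi\mapsto\xi g^{-1},\qquad K\mapsto g^{-T}Kg^{-1}.
\]
This action commutes with $\Phi^s$ and preserves $d_K$. It replaces $m$ with a M\"obius transform $(am+b)/(a'm+b')$. The class $\KS(E)$ is invariant, because the old and new poles interlace in each gap and $\log|a'm+b'|$ is integrable with respect to the Poisson measure $d\Pi=d\lambda/(\pi(1+\lambda^2))$.

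A string with $L=\infty$ and a Hamiltonian with the same function $m$ are related as follows~\cite[Section~2 and Appendix~D]{EK24}. Put $x(s)=\int_0^sH_{22}$. Almost everywhere on $\{H_{22}>0\}$, a root of $H$ is given by
\begin{equation}\label{string}
\xi=\sqrt{H_{22}}\,\bigl((\Wr+\I\varrho)(x(s)),\,1\bigr),
\end{equation}
and $\dips$ is the image under $x$ of the measure $H_{11}ds$ on $\{H_{22}=0\}$. Adding a constant to $\Wr$ adds it to $m$. The residue of $m$ at zero is $-1/L$.

To construct~\eqref{Delta}, note that $\Gamma(z)=\exp\int_{\R\backslash E}\bigl(\frac1{t-z}-\frac t{1+t^2}\bigr)dt$ is a rational Herglotz--Nevanlinna function of degree $n$ that is negative exactly in the gaps. We may take $\Delta=2(\Gamma-\kappa)/(\Gamma+\kappa)$ with any $\kappa>0$. There is one pole in each gap, and if $0\notin E$, then we can choose $\kappa$ so that $c_1=0$. We set
\[
\Lambda=\diag(c_1,\dots,c_n),\qquad\gamma=\gamma_1+\dots+\gamma_n,\qquad\eta=\E^{-\I\theta}.
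\]

\begin{definition}
A pair $\bm=(m_+,m_-)$ of Herglotz--Nevanlinna functions is \emph{admissible} if both satisfy Definition~\ref{defKS}(i), both have positive imaginary part almost everywhere on $E$, and $m_+(c_j)\ne-m_-(c_j)$ in $\hR$ for all $j$.
\end{definition}

If $m$ has the first two properties, then $(m,t-1/m)$ is admissible for all but finitely many $t\in\R$.

Given an admissible pair, let $\ell_\pm(z)$ be the line spanned by $(1,\mp m_\pm(z))^T$. Choose real vectors $u_j\in\ell_-(c_j)$ and $v_j\in\ell_+(c_j)$ with $v_j^TJu_j=\gamma_j$, and extend them to analytic sections $u_j(z)\in\ell_-(z)$ and $v_j(z)\in\ell_+(z)$ near $c_j$. Let $U$ and $V$ be the $2\times n$ matrices with columns $u_j$ and $v_j$, and put
\[
P_{jk}=\lim_{z\to c_k}\frac{u_j^TJu_k(z)}{c_j-z},\qquad Q_{jk}=-\lim_{z\to c_k}\frac{v_j^TJv_k(z)}{c_j-z}.
\]
We call $(U,V,P,Q)$ the \emph{state} of $\bm$. It is unique up to the \emph{scalings} $(u_j,v_j)\mapsto(t_ju_j,v_j/t_j)$, and it satisfies
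\begin{equation}\label{Syl}
v_j^TJu_j=\gamma_j,\qquad\Lambda P-P\Lambda=U^TJU,\qquad Q\Lambda-\Lambda Q=V^TJV.
\end{equation}
The matrices $P$ and $Q$ are gauge invariant. In a gauge where all $m_\pm(c_j)$ are finite, they are congruent to the Pick matrices of $m_-$ and $m_+$ at $c_1,\dots,c_n$. They are positive definite, as is every such Pick matrix of a function that is not real rational.

Suppose that $m_+$ is the Weyl--Titchmarsh function of $H$. By~\eqref{Green}, the lines $T(z,s)\ell_\pm(z)$ define another admissible pair $\bm_s$, whose state evolves by
\begin{equation}\label{ODE}
U'=JHU\Lambda,\qquad V'=JHV\Lambda,\qquad P'=U^THU,\qquad Q'=-V^THV.
\end{equation}
With a root $\xi$ of $H$, we define
\begin{equation}\label{density}
W=UP^{-1},\qquad X=V-\eta W,\qquad D=|\xi XP^{1/2}|^2,
\end{equation}
and $\Sigma=VPV^T+WPW^T>0$. The \emph{density} $D$ and the quantity $\tr(H\Sigma)=\xi\Sigma\xi^*$ are invariant under gauge transformations and scalings.

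\section{The isospectral manifold}\label{secM}

Let $\nu=\frac\Delta2\sqrt{1-4/\Delta^2}$, with the principal branch. This function is analytic off $E\cup\{c_1,\dots,c_n\}$, and $\nu(\lambda+\I0)=\I|\nu(\lambda)|$ on $E$. For $K\in\cM$ we put $M=\Delta/2+JK$, so that $\det M=1$ and $\tr M=\Delta$. The eigenvalues of $M$ are $\Delta/2\pm\nu$.

\begin{lemma}\label{lemM}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Consider $\det$ as a map from $\cV$ to the real rational functions with at most double poles at the $c_j$ and no other poles. It is a submersion wherever $\det K=1-\Delta^2/4$. The set $\cM$ is a closed submanifold of $\cV$, and a compact subset of $\cM$ meets every gauge orbit. The flow $\Phi^s$ is complete.
\item The integral of $H_K$ over any interval is positive definite.
\item The Hamiltonian $H_K$ is $E$-reflectionless, and
\begin{equation}\label{mK}
m_\pm=(\nu\pm K_{12})/K_{22}
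\end{equation}
form an admissible pair. Up to reparametrization, every $E$-reflectionless Hamiltonian arises in this way.
\item The state of this pair, which we call the state of $K$, satisfies
\begin{equation}\label{Mstate}
M(z)=M(\infty)+V(z-\Lambda)^{-1}U^TJ,\qquad VP=M(\infty)U.
\end{equation}
Along $H=H_K$ one has $\xi X=0$, $X\ne0$ and $\tr(H\Sigma)=2\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After multiplication by $\prod(z-c_j)$, we regard the entries of $K$ as binary forms of degree $n$. Their determinant has $2n$ simple zeros, the endpoints of $E$, so the entries have no common zero. Hence $K_{11}$ and $K_{22}$ are coprime in a suitable gauge. Then $K_{22}\,\delta K_{11}+K_{11}\,\delta K_{22}$ ranges over all forms of degree $2n$, which proves the first claim. On the level set, $K$ is definite in the interior of each arc of $E$, with a locally constant sign. Thus $\cM$ is open and closed in the level set.

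The function $\sG=-K/\nu$ is analytic off $E$, has at most inverse square root singularities at the endpoints, and has determinant $-1$. So $\im\sG$ is the Poisson integral of $K/|\nu|$ over $E$, which is positive definite in $\C_+$. In a suitable gauge, $\im\sG(\I)=yI$ with $y>0$. Then $\det\sG(\I)=-1$ forces $\re\sG(\I)$ to be traceless and $y\le1$. This bounds $\int_E\tr K/|\nu|\,d\Pi$ and hence $K$, which gives the compact set.

The right-hand side of~\eqref{Lax} belongs to $J\cV$, and its solutions satisfy
\begin{equation}\label{conj}
J\,\Phi^sK=T(z,s)JK\,T(z,s)^{-1},
\end{equation}
where $T$ belongs to $H_K$. So the flow preserves $\cM$. It is complete because $\cM$ is compact modulo gauge.

(ii) Expand $N=J\,\Phi^sK=N_0+N_1/z+\dots$ at infinity, so that $N_0=JH_K$ and $N_0'=[N_0,N_1]$. If $\sin\theta\ne0$, then $\det H_K>0$ and we are done. Otherwise $N_0$ is nilpotent, and
\begin{equation}\label{nil0}
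\tr(N_0N_1)\ne0
\end{equation}
because $\det K$ has a simple zero at infinity. For a nonzero nilpotent $N_0$ and a traceless $Y$, a computation in Jordan form shows that
\begin{equation}\label{nil}
[N_0,Y]\in\R N_0\quad\Longrightarrow\quad\tr(N_0Y)=0.
\end{equation}
Hence $N_0'$ is never proportional to $N_0$, and the kernel of $H_K$ is not constant on any interval.

(iii) By (i) and (ii), the gauge invariant quantity $\det\int_s^{s+1}H_K$ is bounded below, so $H_K$ is a Hamiltonian. With $m_\pm$ from~\eqref{mK}, the vectors $\psi_\pm=(1,\mp m_\pm)^T$ satisfy $JK\psi_\pm=\pm\nu\psi_\pm$, that is, $\sG\psi_\pm=\pm J\psi_\pm$. Therefore $\pm\im\psi_\pm^*J\psi_\pm>0$ in $\C_+$, which says that $\im m_\pm>0$. By~\eqref{conj}, the same inequality holds for $T(z,s)\psi_\pm$ and all $s$. Now~\eqref{Green} shows that these solutions are square integrable near $\pm\infty$. The lines $\ell_\pm(z)$ are the eigenlines of $\sG(z)$, so they are distinct off $E$ and complex conjugate on $E$. This proves the first claim.

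Conversely, for an $E$-reflectionless Hamiltonian, the Weyl matrix
\[
\sG=\frac1{m_++m_-}\begin{pmatrix}2m_+m_-&m_--m_+\\m_--m_+&-2\end{pmatrix}
\]
is analytic off $E$ and purely imaginary almost everywhere on $E$. By the exponential representation, the Herglotz--Nevanlinna functions $e^T\sG e$ with $e\in\R^2$ continue across the interior of $E$ and have at most inverse square root singularities at its endpoints. Hence $K=-\nu\sG$ belongs to $\cM$, and~\eqref{mK} holds.

(iv) The residue of $M$ at $c_j$ has trace $-\gamma_j$ and determinant zero. Its range is $\ell_+(c_j)$ and its kernel is $\ell_-(c_j)$, so it equals $v_ju_j^TJ$. This is the first identity in~\eqref{Mstate}. The second follows by letting $z\to c_k$ in $M(z)u_k(z)=(\Delta/2-\nu)u_k(z)$, since the right-hand side tends to zero.

From~\eqref{root} and $\xi J\xi^T=0$ we get $\xi JH=-\I\sqrt{\det H}\,\xi$. As $M(\infty)=\cos\theta+JH$ and $\det H=\sin^2\theta$, this gives $\xi M(\infty)=\eta\xi$, and so $\xi X=0$. By~\eqref{Syl}, we have $\tr(W^TJU)=0$ and $\tr(X^TJU)=\gamma$, so $X\ne0$. Finally, $JHW=V-W\cos\theta$ gives $\tr(HWPW^T)=\gamma$, and $\xi X=0$ shows that $\tr(HVPV^T)$ has the same value.
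\end{proof}

The next lemma will allow us to recover $K$ from a short piece of $H_K$.

\begin{lemma}\label{lemRigid}
Let $N=J\,\Phi^sK$ with $K\in\cM$, and let $Y$ be a smooth $J\cV$-valued solution of $Y'=z[JH_K,Y]$ on an interval. If $Y$ takes values in $J\cM$, then $Y=N$. If $Y$ is tangent to $J\cM$ at $N$, then $Y=0$.
\end{lemma}

\begin{proof}
The function $f=\tr(NY)/\tr(N^2)$ does not depend on $s$. We claim that $Y=fN$. Otherwise, multiplying $Y-fN$ by a power of $z$, we obtain a solution $\tilde Y=Y_0+Y_1/z+\dots$ with $Y_0\not\equiv0$ and $\tr(N\tilde Y)=0$. The equation gives $[N_0,Y_0]=0$ and $Y_0'=[N_0,Y_1]$. In particular, $Y_0=a(s)N_0$.

If $\det N_0\ne0$, then $\tr(N_0Y_0)=0$ gives $a=0$. If $N_0$ is nilpotent, then $[N_0,Y_1-aN_1]=a'N_0$, so $\tr(N_0Y_1)=a\tr(N_0N_1)$ by~\eqref{nil}. The coefficient of $1/z$ in $\tr(N\tilde Y)$ is then $2a\tr(N_0N_1)$, and $a=0$ by~\eqref{nil0}. This contradiction proves the claim.

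In the first case of the lemma, $f^2=1$ by comparing determinants, and $f=1$ by positivity on $E$. In the second case, $\tr(NY)=0$, so $f=0$.
\end{proof}

We now show that a state which almost has the properties in Lemma~\ref{lemM}(iv) is close to the state of an element of $\cM$.

\begin{lemma}\label{lemStab}
Let $\cC$ be a compact set of quadruples $(U,V,P,Q)$ with~\eqref{Syl} and $P>0$. Suppose that one of them satisfies
\[
|Q-P^{-1}|\le\eps,\qquad|\xi X|\le\eps
\]
for a unit row vector $\xi\in\C^2$. If $\eps$ is small enough, then there is a $K\in\cM$ whose state satisfies $(U^0,V^0,P^0)=(U,V,P)+O(\eps)$ and $(u_1^0,v_1^0,P_{11}^0)=(u_1,v_1,P_{11})$. The implied constant and a bound for $K$ depend only on $\cC$.
\end{lemma}

\begin{proof}
We first find a bounded real matrix $R$ with
\begin{equation}\label{R}
\det R=1,\qquad\tr R=2\cos\theta,\qquad V=RW+O(\eps).
\end{equation}
Since $v_1^TJu_1=\gamma_1$, every real unit row vector $e$ satisfies $|eV|+|eW|\gtrsim1$.

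Suppose that $\eta$ is not real. After a change of phase, $\xi=e+\I e'$ with real vectors $e\perp e'$ and $|e|\ge|e'|$. Then $eV-\eta eW=O(\eps+|e'|)$, so $eV$ and $eW$ obey the same bound, and hence $|e'|\gtrsim1$. Thus $y\mapsto\xi y$ is a uniformly invertible real linear map from $\R^2$ to $\C$. The real matrix defined by $\xi R=\eta\xi$ satisfies~\eqref{R}.

Suppose that $\eta=\pm1$. Passing to the real or imaginary part of $\xi$ and rotating, we may assume that the first rows of $V$ and $W$ satisfy $V_1=\eta W_1+O(\eps)$. Then $|W_1|\gtrsim1$. By~\eqref{Syl},
\[
V^TJV-W^TJW=[Q-P^{-1},\Lambda]=O(\eps),
\]
which gives $W_1\wedge(\eta V_2-W_2)=O(\eps)$. Hence $\eta V_2=W_2+tW_1+O(\eps)$ with bounded $t$, and $R=\eta\bigl(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\bigr)$ satisfies~\eqref{R}.

Now put $a(z)=(z-\Lambda)^{-1}U^TJ$ and $\tilde M=R(I+Wa)$. We have $JU=-a(z)^T(z-\Lambda)$ and $W^TJW=P^{-1}\Lambda-\Lambda P^{-1}$. Multiplying out gives the Potapov-type identity
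\begin{equation}\label{Pot}
\tilde M(z)^TJ\tilde M(\zeta)=J+(\zeta-z)\,a(z)^TP^{-1}a(\zeta).
\end{equation}
In particular, $\det\tilde M=1$. By~\eqref{R}, the coefficients of $\tr\tilde M-\Delta$ are $O(\eps)$. The submersion property and compactness therefore provide a $K\in\cV$ with $\det K=1-\Delta^2/4$ such that $M=\Delta/2+JK$ differs from $\tilde M$ by $O(\eps)$.

The residues of $M$ have rank one. So $M$ has the form given by the first identity in~\eqref{Mstate}, with $(U^0,V^0)=(U,V)+O(\eps)$. Define the off-diagonal entries of $P^0$ by~\eqref{Syl}. The vanishing of the residue of $\det M$ at $c_j$ says that $M(\infty)u_j^0-\sum_{k\ne j}v_k^0P^0_{kj}$ is a multiple of $v_j^0$. Call this multiple $P_{jj}^0$, so that $V^0P^0=M(\infty)U^0$. Comparison with~\eqref{R} shows that $P^0=P+O(\eps)$, and so $P^0>0$.

Consequently,~\eqref{Pot} holds for $M$, $U^0$ and $P^0$. It shows that $S=M^TJ\partial_zM\ge0$ for real $z$. Since $0<\partial_z\Delta=\tr\partial_zM=\tr(J^TKJS)$ and $K$ is definite in the interior of $E$, it is positive there. Hence $K\in\cM$, and by~\eqref{Mstate} its state is the one we constructed. A scaling and a gauge transformation, both $O(\eps)$-close to the identity, make $u_1^0$, $v_1^0$ and $P_{11}^0$ exact.
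\end{proof}

\section{Relative trace formulas}\label{secTrace}

We define a measure on $E$ and a function on the gaps by
\[
d\sigma=\frac1{2\pi}\sqrt{4-\Delta^2}\,\partial_\lambda\Delta\,d\lambda,\qquad F(\lambda)=\frac12\int_2^{|\Delta(\lambda)|}\sqrt{y^2-4}\,dy,
\]
and put $F=0$ on $E$. Since $\Delta$ is a local diffeomorphism of $\hR$, the density of $\sigma$ is comparable to the weight in Definition~\ref{defKS}(iii), and $F\asymp\dist(\cdot,E)^{3/2}$ away from the $c_j$. For a function $m$ with Definition~\ref{defKS}(i) and no poles at the $c_j$, let
\[
Z(m)=-\int\log\im m\,d\sigma+2\sum_{m(\lambda)=\infty}F(\lambda).
\]
Then $Z(m)<\infty$ if and only if $m\in\KS(E)$. Moreover,
\begin{equation}\label{Zlow}
\int\log_+\im m\,d\sigma\le\int\im m\,d\sigma\lesssim\im m(\I).
\end{equation}
For $f$ real analytic and nonzero near $c_j$, we put
\[
\cR_j(f)=\Bigl(1+\frac{\gamma_j\delta_j}2\partial_z-\frac{\gamma_j^2}4\partial_z^2\Bigr)\log|f|\Big|_{z=c_j},\qquad\delta_j=2\cos\theta+\sum_{k\ne j}\frac{\gamma_k}{c_k-c_j},
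\]
and $\cR=\sum_j\cR_j$. For an admissible pair such that all $m_+(c_j)$ are finite, we define $\cE(\bm)=Z(m_+)+B(\bm)$, where
\[
B(\bm)=\sum_{j\le k}P_{jk}Q_{jk}-\log\det P+2\sum_j\cR_j\bigl(u_j^TJ(1,-m_+)^T\bigr).
\]
The term $B$ is invariant under scalings. It is a continuous function of $U$, $P$ and the $2$-jets of $m_+$ at the $c_j$.

\begin{theorem}[Relative trace formula]\label{thmTrace}
The functional $\cE$ is gauge invariant and thus extends to all admissible pairs. It is finite if and only if $m_+\in\KS(E)$. If $m_+$ is the Weyl--Titchmarsh function of $H$, then
\begin{equation}\label{trace}
\cE(\bm)=\cE(\bm_s)+\int_0^sD(t)\,dt.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tilde T=gT(\cdot,s)$, and let $\tilde\bm$ be $\bm_s$ transformed by $g$. We assume that $m_+(c_j)$ and $\tilde m_+(c_j)$ are finite and that $\tilde T_{12}(c_j)\ne0$ for all $j$. Given the first condition, the other two hold for generic $g$. It suffices to prove~\eqref{trace} with $\tilde\bm$ in place of $\bm_s$. Indeed, the case $s=0$, applied twice with a generic intermediate gauge, then gives gauge invariance.

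Let $\psi(z,t)=T(z,t)(1,-m_+)^T$ and write $g\psi(z,s)=\chi(z)(1,-\tilde m_+)^T$. On $E$ we have $\im m_+=|\chi|^2\im\tilde m_+$. In the gaps, the divisor of $\chi$ consists of the poles of $\tilde m_+$ minus the poles of $m_+$. Taking the Wronskian with $\tilde T(0,1)^T$ gives
\[
1/\chi=\tilde T_{12}\cdot\bigl(\tilde m_++\tilde T_{22}/\tilde T_{12}\bigr),
\]
and the second factor is a Herglotz--Nevanlinna function by~\eqref{Green}. Applying Lemma~\ref{lemApp} to both factors, we obtain
\begin{equation}\label{Zstep}
Z(m_+)=Z(\tilde m_+)-2\cR(\chi)-2\gamma\sin\theta\int_0^s\sqrt{\det H}\,dt.
\end{equation}

It remains to compute $\cR(\chi)$. Expanding~\eqref{density} with~\eqref{root} and~\eqref{ODE} gives
\[
D=-\tr(Q'P)+(\log\det P)'-2\cos\theta\sum_ju_j^THv_j-2\gamma\sin\theta\sqrt{\det H}.
\]
Write $\langle a,b\rangle=a^TJb$. The identity $\langle a,b\rangle c+\langle b,c\rangle a+\langle c,a\rangle b=0$ in $\R^2$ yields, for $j\ne k$,
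\[
Q_{jk}P_{jk}'-Q_{jk}'P_{jk}=\frac{\langle u_j,u_k\rangle v_j^THv_k-\langle v_j,v_k\rangle u_j^THu_k}{c_j-c_k}=\frac{\gamma_ku_j^THv_j-\gamma_ju_k^THv_k}{c_j-c_k}.
\]
After summing over $j<k$, we arrive at
\begin{equation}\label{Dexp}
\begin{split}
D+2\gamma\sin\theta\sqrt{\det H}={}&\Bigl(\log\det P-\sum_{j\le k}P_{jk}Q_{jk}\Bigr)'\\
&+\sum_j\bigl(Q_{jj}P_{jj}'-\delta_ju_j^THv_j\bigr).
\end{split}
\end{equation}
Next, let $f_j=u_j^TJ\psi$, so that $f_j'=(c_j-z)u_j^TH\psi$ by~\eqref{Green}. The definition of $Q_{jj}$ gives
\[
\psi/f_j=-\gamma_j^{-1}\bigl(v_j+(z-c_j)\gamma_j^{-1}Q_{jj}u_j\bigr)+O((z-c_j)^2).
\]
Hence $2\cR_j(f_j)'=\delta_ju_j^THv_j-Q_{jj}P_{jj}'$, and~\eqref{Dexp} integrates to
\[
\int_0^sD\,dt+2\gamma\sin\theta\int_0^s\sqrt{\det H}\,dt=B(\bm)-B(\tilde\bm)-2\cR(\chi).
\]
Together with~\eqref{Zstep}, this is the claim.
\end{proof}

\section{Approach to the isospectral manifold}\label{secNec}

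In this section, $\bm$ is an admissible pair and $m_+$ is the Weyl--Titchmarsh function of $H$. The first lemma is an elementary substitute for Remling's theorem on right limits~\cite{Rem11}.

\begin{lemma}\label{lemComp}
Normalize the gauge at each $s$ by $m_+(\I,s)=\I$ and the scaling by $|u_j|=1$. Then the states of the pairs $\bm_s$ lie in a compact set on which $P>0$ and $Q>0$. Moreover, $\cE(\bm_s)$ is bounded below.
\end{lemma}

\begin{proof}
Take any sequence of these normalized pairs and put $S_\pm^k=(m_\pm^k-\I)/(m_\pm^k+\I)$. Along a subsequence, these Schur functions converge in $\C_+$ to functions $S_\pm$ with $S_+(\I)=0$. Real unimodular matrices preserve the hyperbolic distance between $m_+(\lambda)$ and $-\overline{m_-(\lambda)}$. Therefore
\[
\frac{(1-|S_+^k|^2)(1-|S_-^k|^2)}{|1-S_+^kS_-^k|^2}
\]
is independent of $k$, and it is positive almost everywhere on $E$.

Suppose that one of $S_\pm$ is inner. By weak lower semi-continuity of the $H^2$ norm, the numerator then tends to zero in $\Pi$-measure. Hence so does $1-S_+^kS_-^k$ on $E$. This is impossible, because $|1-S_+^kS_-^k|\le2$ and
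\[
0=\log|1-S_+^k(\I)S_-^k(\I)|\le\int\log|1-S_+^kS_-^k|\,d\Pi.
\]
So neither limit corresponds to a real rational function or to a constant in $\hR$.

Choose an open interval around $c_j$ in the gap on which $\ell_+\ne\ell_-$ for $\bm$. On this interval $S_+^kS_-^k\ne1$ for all $k$. Both factors are unimodular with increasing argument there, so each omits a unimodular value. Send that value to infinity by a Cayley transform. Along a further subsequence, we get convergent Herglotz--Nevanlinna functions whose measures vanish on the interval. Consequently, $S_\pm^k\to S_\pm$ uniformly in a complex neighborhood of $c_j$. Hurwitz's theorem gives $S_+(c_j)S_-(c_j)\ne1$.

Thus the states converge, up to signs, and the limits of $P$ and $Q$ are positive definite. After a fixed rotation that makes the limit of $m_+^k$ finite at the $c_j$, the terms $B$ converge as well. The terms $Z$ are bounded below by~\eqref{Zlow}.
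\end{proof}

\begin{proposition}\label{propNec}
If $m_+\in\KS(E)$, then $H$ can be reparametrized on $[0,\infty)$ so that the following assertions hold:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item One has $P_{11}\asymp\E^\varphi$ for a function $\varphi$ with $\varphi'\asymp1$.
\item For every $l>0$ and all large integers $k$, there are $t_k\in[k,k+1]$ and $K_k\in\cM$ such that the states of $K_k$ and $\bm_{t_k}$ have the same $u_1$, $v_1$, $P_{11}$, and
\[
\sum_k\int_{-l}^ld_{K_k}\bigl(H(t_k+s),H_{K_k}(s)\bigr)^2ds<\infty.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thmTrace} and Lemma~\ref{lemComp}, the density $D$ is integrable. We parametrize $H$ by $\tr(H\Sigma)=2\gamma$, so that $|\xi|\asymp1$ in the normalization of Lemma~\ref{lemComp}. Put $r_j=(P_{jj}/Q_{jj})^{1/4}$. That lemma gives $P_{jj}Q_{jj}\asymp1$ and
\begin{equation}\label{hyp}
4(\log r_j)'=\frac{u_j^THu_j}{P_{jj}}+\frac{v_j^THv_j}{Q_{jj}}\asymp1,
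\end{equation}
because these quantities are invariant and $u_j$, $v_j$ are uniformly independent. The solution $v_1$ is square integrable since $Q_{11}>0$. Hence $u_1$ is not, and $P_{11}\to\infty$. So the new parameter ranges over $[0,\infty)$, and (i) holds with $\varphi=2\log r_1$.

Let $Y=Q-P^{-1}$. By~\eqref{ODE},
\[
Y'=W^THW-V^THV=\re\bigl((\eta\xi W)^*(\eta\xi W)-(\xi V)^*(\xi V)\bigr).
\]
Compactness and scaling give $r_ir_j|Y_{ij}|\lesssim1$ and $r_ir_j|Y_{ij}'|\lesssim\sqrt D$. In view of~\eqref{hyp}, we may integrate from infinity. For some $\kappa>0$, this yields
\[
r_i(s)r_j(s)|Y_{ij}(s)|\lesssim y(s):=\int_s^\infty\E^{-\kappa(t-s)}\sqrt{D(t)}\,dt,
\]
and $y\in L^2(0,\infty)$. Put $\eps_k^2=\int_{k-l}^{k+1+l}(D+y^2)$, which is summable in $k$. Choose $t_k\in[k,k+1]$ with $D(t_k)+y(t_k)^2\le\eps_k^2$, and use the normalization of Lemma~\ref{lemComp} at $t_k$. For large $k$, Lemma~\ref{lemStab} provides $K_k$ in a fixed compact set, with state $O(\eps_k)$-close to that of $\bm_{t_k}$.

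We mark the quantities that evolve along $H_{K_k}(s)$ with a superscript zero. Let $\delta(s)$ be the distance between $(U,V,P)(t_k+s)$ and $(U^0,V^0,P^0)(s)$. As long as $|s|\le l$ and $\delta$ is small, we have $|\xi|\asymp1$ and $|\xi X^0|\lesssim\sqrt D+\delta$. By Lemma~\ref{lemM}(iv), the matrix $X^0$ has rank one, norm $\asymp1$ and left kernel $\C\xi^0$. So $\xi$ is within $O(\sqrt D+\delta)$ of a multiple of $\xi^0$. Since $\xi\Sigma\xi^*=2\gamma=\xi^0\Sigma^0(\xi^0)^*$, this multiple may be taken unimodular. Hence
\[
|H-H^0|\lesssim d(H,H^0)\lesssim\sqrt D+\delta.
\]
Gronwall's inequality for~\eqref{ODE} now gives $\delta\lesssim\eps_k$. For large $k$, the smallness of $\delta$ thus persists on all of $[-l,l]$, and $\int_{-l}^ld(H,H^0)^2\lesssim\eps_k^2$. This proves (ii), because $d_K\asymp d$ on compact subsets of $\cM$.
\end{proof}

\section{Pseudo-orbits and lower semi-continuity}\label{secSuf}

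\begin{proposition}\label{propSuf}
Let $H$ be a Hamiltonian on $[0,\infty)$ and let $\cC\subset\cM$ be compact. Suppose that there are points $s_k$ with $l_k=s_{k+1}-s_k\asymp1$, elements $K_k\in\cM$ and a square summable sequence $\eps_k$ with the following property. For every $k$, there is a gauge in which $K_k\in\cC$ and
\begin{equation}\label{pseudo}
\int_0^{l_k}d\bigl(H(s_k+s),H_{K_k}(s)\bigr)^2ds\le\eps_k^2,\qquad|K_{k+1}-\Phi^{l_k}K_k|\le\eps_k.
\end{equation}
Then the Weyl--Titchmarsh function $m$ of $H$ belongs to $\KS(E)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thmTrace}, we may remove an initial piece of $H$. So we assume that $s_0=0$ and that all $\eps_k\le\eps$, where $\eps$ is small in terms of $\cC$ and the bounds on $l_k$. We enlarge $\cC$ to be invariant under rotations. Every $K\in\cC$ can be rotated so that the values $|m_+(c_j)|$ are below a bound that depends only on $n$. We work in such a gauge for $K_0$.

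Let $H^N$ be $H$ on $[0,s_N]$, followed by $H_{K_N}$. Let $m^N$ be its Weyl--Titchmarsh function, so that $m^N\to m$. We pair $m^N$ with the function $m_-$ of $K_0$ and will show that $Z(m^N)$ is bounded above.

Fix $j$. We scale the state of each $K\in\cM$ by $P_{jj}=Q_{jj}$. This determines $(u_j,v_j)$ up to a common sign, smoothly in $K$. Let $\hat u_k$, $\hat v_k$ and $\hat p_k=P_{jj}$ belong to $K_k$. By~\eqref{ODE}, the ratio $P_{jj}/Q_{jj}$ increases strictly along $H_K$. Thus the transfer matrix of $H_{K_k}$ over $[0,l_k]$ at $c_j$ is $\pm\diag(r_k,1/r_k)$ in the bases of $K_k$ and $\Phi^{l_k}K_k$. By compactness, $r_k^{-2}\le q$ for some fixed $q<1$.

Condition~\eqref{pseudo} makes $H$ and $H_{K_k}$ differ by $O(\eps_k)$ in $L^1$. Hence, for complex $z$ with $|z-c_j|\le\eps$, the transfer matrix of $H$ over $[s_k,s_{k+1}]$ is
\[
\pm\diag(r_k,1/r_k)+O(\eps_k+|z-c_j|)
\]
in the bases $(\hat u_k,\hat v_k)$ and $(\hat u_{k+1},\hat v_{k+1})$.

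At $s_k$, let $\ell_-(c_j)$ be spanned by $\hat u_k+a_k\hat v_k$ and let $\ell_+(z)$ be spanned by $\hat v_k+b_k(z)\hat u_k$. Let $\hat p_k+e_k$ be the entry $P_{jj}$ for the first of these vectors. Then $a_0=e_0=0$ and $b_N=O(|z-c_j|)$. As long as these quantities are at most one in modulus, the form of the transfer matrix and $P_{jj}'=u_j^THu_j$ give
\begin{align*}
|a_{k+1}|&\le q|a_k|+O(\eps_k),\\
|b_k(z)|&\le q|b_{k+1}(z)|+O(\eps_k+|z-c_j|),\\
|e_{k+1}|&\le q|e_k|+O(\eps_k+|a_k|).
\end{align*}
By induction, all three are $O(\eps)$. In particular, our pair is admissible. Moreover, the sequences $a_k$, $b_k(c_j)$ and $e_k$ are bounded in $\ell^2$, uniformly in $N$.

The off-diagonal entries of $P$ are determined by $U$. So on $[s_k,s_{k+1}]$, the triple $(U,V,P)$ stays within $\eps_k'$ of the one along $H_{K_k}$, where $\eps_k'=O(\eps)$ and $\sum_k(\eps_k')^2$ is bounded uniformly in $N$. Since $\xi X=0$ along $H_{K_k}$, we get $\sqrt D\lesssim d(H,H_{K_k})+\eps_k'$ there. Thus $\int_0^{s_N}D$ is bounded uniformly in $N$.

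At $s_N$, the first function of the pair is given by~\eqref{mK} with $K=K_N$. In a gauge as above, it has at most $n$ poles off $E$, all uniformly away from the $c_j$, and it satisfies $\im m_+\gtrsim|\nu|$ on $E$. So $Z$ and $B$ are bounded above at $s_N$. At $s_0$, the estimate for $b_0(z)$ bounds $m^N$ in the disks $|z-c_j|\le\eps$, so $B$ is bounded there as well. Now~\eqref{trace} shows that $\sup_NZ(m^N)<\infty$.

By~\eqref{Zlow}, the two terms in $Z(m^N)$ are bounded separately. The measures $\mu_N$ on $\hR$ in the representations $m^N(z)=\re m^N(\I)+\int\frac{1+\lambda z}{\lambda-z}d\mu_N$ converge weakly to the measure $\mu$ of $m$. Every point of the support of $\mu$ in a gap is a limit of poles of $m^N$. The bound on $\sum F$ therefore gives conditions (i) and (ii) of Definition~\ref{defKS}. Condition (iii) follows because $\mu\mapsto\int\log(d\mu/d\sigma)\,d\sigma$ is weakly upper semi-continuous~\cite[Section~5]{KS03}.
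\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{secB}

\begin{proof}[Proof of necessity]
Complete $m\in\KS(E)$ to an admissible pair and apply Proposition~\ref{propNec} with $l=2$. For large $k$, take $K=\Phi^{k-t_k}K_k$ in the $k$-th term of~\eqref{condB}. Since $d_{\Phi^sK}\asymp d_K$ for $|s|\le1$ by Lemma~\ref{lemM}, the series converges.
\end{proof}

\begin{proof}[Proof of sufficiency]
Choose $K_k$ so that the square roots $\eps_k$ of the integrals in~\eqref{condB} are square summable. For each $k$, choose a gauge in which $K_k$ lies in the compact set of Lemma~\ref{lemM}(i). In this gauge $A_{K_k}\asymp I$ and $d_{K_k}\asymp d$. So the first estimate in~\eqref{pseudo} holds with $s_k=k$, up to a constant factor.

By Lemma~\ref{lemM}(ii), for large $k$ the matrix $\int_{k+1}^{k+2}H$ is comparable to both $A_{K_k}$ and $A_{K_{k+1}}$. These comparisons are gauge invariant. Hence the transition between consecutive gauges is bounded, and $K_{k+1}$ lies in a fixed compact set also in the gauge of $K_k$. In that gauge, comparing both models with $H$ on $[k+1,k+2]$ gives
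\[
\|H_{K_{k+1}}-H_{\Phi^1K_k}\|_{L^1(0,1)}\lesssim\eps_k+\eps_{k+1}.
\]
The smooth map $K\mapsto H_K|_{[0,1]}$ is injective by Lemma~\ref{lemRigid}. It is also an immersion. Indeed, a tangent vector in the kernel of its differential evolves by the linear equation in that lemma, and so vanishes. The map is therefore bi-Lipschitz on compact sets, and $|K_{k+1}-\Phi^1K_k|\lesssim\eps_k+\eps_{k+1}$. Now Proposition~\ref{propSuf} applies.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secA}

We take $c_1=0$. Let $\cM_0$ consist of all $K\in\cM$ with $m_+(0)=0$ and $m_-(0)=\infty$. For these we fix $u_1=(0,1)^T$ and $v_1=(-\gamma_1,0)^T$, and put $x(K)=P_{11}$. The set $\cM_0$ is invariant under the flow, and $\partial_sx(\Phi^sK)=(H_K)_{22}$. It is also invariant under the \emph{dilations} $g=\diag(r^{-1/2},r^{1/2})$. These replace $x$ with $x/r$ and $\tau(x)$ with $r\tau(rx)$, and they preserve the form of the integrals in~\eqref{condA}.

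Every $K\in\cM$ is moved into $\cN=\{K\in\cM_0\,|\,x(K)=1\}$ by a gauge transformation that is unique up to sign and smooth in $K$. Hence $\cN$ is a compact submanifold of $\cM$.

We claim that $K_{22}(\infty)>0$ on $\cM_0$. By~\eqref{Mstate}, the entry $K_{22}$ is regular at zero. So $K_{22}=p/\prod_{j\ge2}(z-c_j)$ with a polynomial $p$ of degree at most $n-1$. By assumption, the gaps containing $c_2,\dots,c_n$ are bounded. Since $K_{22}>0$ in the interior of $E$, the polynomial $p$ changes sign across each of them. So $p$ has degree $n-1$, which proves the claim.

By dilation invariance and compactness, it follows that $\partial_s\log x(\Phi^sK)\asymp1$. Thus $x(\Phi^sK)$ is the variable $x$ in~\eqref{deftau}, and $\cT_E$ consists of the corresponding smooth functions $\tau_K$ on $(0,\infty)$ with $K\in\cM_0$. If $n=1$, then $\xi X=0$ gives $\tau_K(x)=-\eta/(\gamma x)$.

\begin{proof}[Proof of necessity]
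Let $m\in\KS(E)$ be analytic at zero, so that $L=\infty$. After subtracting $c=m(0)$, we may assume that $m(0)=0$. We apply Proposition~\ref{propNec} to a pair $(m,t-1/m)$. Then $u_1=(0,1)^T$ and $v_1=(-\gamma_1,0)^T$ are constant, and $P_{11}(s)=x(s)+x_0$ with a constant $x_0$.

By Proposition~\ref{propNec}(i), the intervals $G_i=\{s\,|\,2^i\le x(s)\le2^{i+2}\}$ have bounded length, and each unit interval meets a bounded number of them. We choose $l$ larger than these lengths plus one. For large $i$, pick $k$ such that $[k,k+1]$ meets $G_i$, and let $\eps_k^2$ be the $k$-th term in Proposition~\ref{propNec}(ii). We have $K_k\in\cM_0$ and $x(K_k)=P_{11}(t_k)\asymp2^i$.

After the dilation with $r=2^i$, the element $K=K_k$ lies in a fixed compact subset of $\cM_0$, where $d_K\asymp d$. Integrating $H_{22}$ gives
\[
|x(t_k+s)-x(\Phi^sK)|\lesssim\eps_k+2^{-i},\qquad|s|\le l.
\]
A root $\xi^0$ of $H_K(s)$ satisfies $\xi_1^0=\tau_K(x(\Phi^sK))\xi_2^0$, and $\tau_K$ is locally Lipschitz. Therefore, by~\eqref{string} and in the dilated variables,
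\[
\int_1^4|\Wr+\I\varrho-\tau_K|^2dx+\dips([1,4])=\int_{G_i}|\xi_1-\tau_K(x(s))\xi_2|^2ds\lesssim\eps_k^2+4^{-i}.
\]
Summing over $i$ proves~\eqref{condA}.
\end{proof}

\begin{proof}[Proof of sufficiency]
We may assume that $c=0$. Choose $K_k\in\cM_0$ with $x(K_k)=2^k$ such that
\[
\eps_k^2=\int_{2^k}^{2^{k+2}}|\Wr+\I\varrho-\tau_{K_k}|^2x\,dx+\int_{[2^k,2^{k+1})}x\,d\dips
\]
is summable. We verify~\eqref{pseudo} for large $k$ after the dilation with $r=2^k$, which puts $K=K_k$ into $\cN$. Let $s^0(x)$ be the inverse of $s\mapsto x(\Phi^sK)$, and put $l_k=s^0(2)\asymp1$.

The map $K\mapsto\tau_K|_{[1,2]}$ is an injective immersion of $\cN$ into $L^2(1,2)$. This follows from Lemma~\ref{lemRigid} as in Section~\ref{secB}, because in the variable $x$ the Hamiltonian in the Lax equation depends only on $\tau_K$. Both $K_{k+1}$ and $\Phi^{l_k}K_k$ have $x=2$, and their functions $\tau$ differ by $O(\eps_k+\eps_{k+1})$ in $L^2(2,4)$. Hence $|K_{k+1}-\Phi^{l_k}K_k|\lesssim\eps_k+\eps_{k+1}$.

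Let $h=1/(s^0)'$ and $\kappa=1+\dips([1,2))/l_k=1+O(\eps_k^2)$. We parametrize the part of the Hamiltonian over $x\in[1,2)$ so that $H_{22}=\kappa h(x)$ where $H_{22}>0$, and $H_{11}=\kappa$ where $H_{22}=0$. This part then has length $l_k$, and we let its parameter $s$ start at zero. The set $\{H_{22}=0\}$ has measure $O(\eps_k^2)$, and $s-s^0(x(s))=O(\eps_k^2)$. Off that set, $H$ has the root $\sqrt{\kappa h}\,(\Wr+\I\varrho,1)$, whereas $H_K(s^0(x))$ has the root $\sqrt h\,(\tau_K,1)$. Since the latter is smooth, we obtain $\int_0^{l_k}d(H,H_K)^2ds\lesssim\eps_k^2$.

Proposition~\ref{propSuf} now gives $m\in\KS(E)$. There is no pole at zero because $L=\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{secC}

Write $I_j=(a_j,b_j)$ and $r_j=8^{-j}$. For distinct $j,k\ge1$ we have $\dist(I_j,I_k)\gtrsim2^{-k}$, so the sums $\sum_{k\ne j}r_k/\dist(I_j,I_k)$ are bounded. The $E$-reflectionless Hamiltonians correspond to the pairs
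\[
m_\pm=\frac h2\pm\frac12\Bigl(b+\sum_{j\ge0}\frac{\varsigma_jw_j}{\mu_j-z}\Bigr),\qquad h=\I a\prod_{j\ge0}\frac{\sqrt{(z-a_j)(z-b_j)}}{z-\mu_j}.
\]
Here $a>0$, $b\in\R$, $\mu_j\in[a_j,b_j]$ and $\varsigma_j=\pm1$ are arbitrary, and $w_j$ is the point mass of $h$ at $\mu_j$. This is derived from the exponential representation of $h=m_++m_-$ exactly as for finitely many gaps~\cite[Section~2]{FR}. The only additional point is that $h$ has no mass at $2$, which holds because it is bounded on $2+\I(0,1)$. The product formula shows that $w_0\asymp a$ and $w_j\lesssim ar_j$.

The normalization for $\cT_E$ means that $\mu_0=0$, that $\varsigma_0=-1$, and that $b$ is fixed by $m_+(0)=0$. The variable in~\eqref{deftau} is then $x=1/w_0$. The function $m_+$ continues from $\C_+$ to an element of $\mathcal B=H^\infty(\{|z|>4\})$ with norm $O(1/x)$ and with $m_+(\infty)\in\C_+$. Under shifts, it obeys the Riccati equation
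\[
\partial_sm_+=-z(H_{11}-2H_{12}m_++H_{22}m_+^2).
\]
Integrate this in $s$, divide by $z$ and let $z\to\I\infty$. The bracket then vanishes almost everywhere at $z=\infty$. So $H_{22}>0$ almost everywhere, and
\begin{equation}\label{Ric}
\tau(x)=m_+(\infty,x),\qquad\partial_xm_+=-z(m_+-\tau)(m_+-\bar\tau).
\end{equation}
The right-hand side of this differential equation is Lipschitz on bounded subsets of $\mathcal B$.

Now keep $x=1$ and change only $(\mu_j,\varsigma_j)$, for one $j\ge1$. This multiplies $h$ by $1+O(r_j)$ on $\{|z|>4\}$ and near zero. It changes $w_j$ by $O(r_j)$, and it changes $w_k$ by $O(r_jr_k/\dist(I_j,I_k))$ for $k\ne j$. So $m_+$ changes by $O(r_j)$ in $\mathcal B$. By~\eqref{Ric} and Gronwall's inequality, $\tau$ changes by $O(r_j)$ on $[1,4]$. By dilation, the same operation at any point $x_*$ turns $\tau\in\cT_E$ into $\tilde\tau\in\cT_E$ with
\begin{equation}\label{switch}
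\int_{x_*}^{4x_*}|\tilde\tau-\tau|^2x\,dx\lesssim r_j^2.
\end{equation}

In the middle half of each $I_j$ with $j\ge1$, choose $N_j=\lceil r_j^{-3/2}\rceil$ disjoint open intervals. Enumerate all of them as $O_1,O_2,\dots$, and let $\lambda_i$ be the center of $O_i$. We construct strings with $\dips=0$ inductively. The initial string has $\Wr+\I\varrho=0$ on $[0,1)$ and agrees with an element of $\cT_E$ on $[1,\infty)$.

At step $i$, the current string agrees with an element of $\cT_E$ near infinity, so $[1,2]$ lies in its essential spectrum. By oscillation theory~\cite{RS}, the function $T_{12}(\lambda_i,\cdot)$ has arbitrarily large zeros. Let $x_i>4x_{i-1}$ be one of them, where $x_0=1$. If $\lambda_i\in I_j$, then we change the parameters at $x_i$ to $(\mu_j,\varsigma_j)=(\lambda_i,1)$ and use the new element of $\cT_E$ on $[x_i,\infty)$. The Weyl--Titchmarsh function of this tail has a pole at $\lambda_i$. Since $T_{12}(\lambda_i,x_i)=0$, so does that of the whole string. We take $x_{i+1}$ so large that every string agreeing with this one on $[0,x_{i+1}]$ has spectrum in $O_i$.

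The limiting string has spectrum in every $O_i$. Each interval $[2^k,2^{k+2}]$ contains at most one of the points $x_i$. By~\eqref{switch}, the sum in~\eqref{condA} is therefore $\lesssim\sum_jN_jr_j^2<\infty$. On the other hand, if Definition~\ref{defKS}(i) holds, then the sum in Definition~\ref{defKS}(ii) is $\gtrsim\sum_jN_jr_j^{3/2}=\infty$. \qed

\appendix

\section{Meromorphic functions and trace formulas}\label{appA}

For $f$ meromorphic off $E$ and without zeros or poles at the $c_j$, let
\[
\cS(f)=\int\log|f|\,d\sigma+\lim_{\delta\downarrow0}\sum_{\lambda\in\R\backslash E}\ord_\lambda(f)\,\max(F(\lambda)-\delta,0).
\]
Both $\cS$ and $\cR$ turn products into sums.

\begin{lemma}\label{lemApp}
Suppose that $f$ has no zeros or poles at the $c_j$. In both of the following cases, $\log|f|\in L^1(\sigma)$ and the limit in $\cS(f)$ exists.
\begin{enumerate}[label=(\roman*),leftmargin=*]
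\item If $f$ is a Herglotz--Nevanlinna function with Definition~\ref{defKS}(i), then $\cS(f)=\cR(f)$.
\item If $f$ is a real entire function of Cartwright class with only real zeros and with exponential type $A$, then $\cS(f)=\cR(f)-A\gamma\sin\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with $f(z)=z-t$ for real $t$. If $y\in(-2,2)$ and $y\ne\Delta(\infty)$, then
\[
\prod_{\Delta(\lambda)=y}|t-\lambda|=\frac{|\Delta(t)-y|}{|\Delta(\infty)-y|}\prod_j|t-c_j|.
\]
We integrate the logarithm of this identity against the semicircle law on $[-2,2]$. The logarithmic potential of that law at $\Delta(t)$ is $\Delta(t)^2/4-1/2-F(t)$. This gives
\[
\cS(f)=\frac{\Delta(t)^2-\Delta(\infty)^2}4+\sum_j\log|t-c_j|=\cR(f),
\]
where the last step is the partial fraction expansion of $\Delta^2$. As $\sigma(E)=n$, we conclude that $\cS=\cR$ on real rational functions with real zeros and poles.

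(i) Let $\varkappa=\pi^{-1}\arg f(\cdot+\I0)$. Choose $b$ so large that $f$ has no zeros or poles on $\{F\ge b/2\}$, and put $\tilde F=\min(F,b)$. In the gaps, $\varkappa$ jumps by $-1$ at zeros and by $+1$ at poles. So the limit in $\cS(f)$ equals $\int\tilde F'\varkappa$, and $\tilde F'$ is integrable.

Approximate $\varkappa$ in the weak$^*$ topology of $L^\infty$ by indicator functions $\varkappa_k$ of finite unions of bounded intervals that agree with $\varkappa$ on $\{F\ge b/2\}$. The Herglotz--Nevanlinna functions $f_k$ with argument $\pi\varkappa_k$ and $|f_k(\I)|=|f(\I)|$ are rational. They converge to $f$ uniformly near the $c_j$. Moreover, $\log|f_k|\to\log|f|$ weakly in $L^2(\Pi)$, since conjugation is bounded on that space. The density $d\sigma/d\Pi$ is bounded, so we may pass to the limit in $\cS(f_k)=\cR(f_k)$.

(ii) We use the following properties of the Cartwright class~\cite[Lectures~16 and~17]{Lev}. The zeros $t$ of $f$ have a counting function that is $O(r)$, and the sums $\sum_{0<|t|<r}1/t$ converge. The function $f$ is the locally uniform limit of the polynomials $f_r=bz^p\prod_{0<|t|<r}(1-z/t)$. Finally, $\log|f(\I)|=A+\int\log|f|\,d\Pi$.

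Write $\sigma=\gamma\sin\theta\,\Pi+\sigma_1$. The density of $\sigma_1$ is $O((1+|\lambda|)^{-5/2})$, so scaling gives
\[
\int\bigl|\log|1-\lambda/t|+\lambda/t\bigr|\,d|\sigma_1|(\lambda)\lesssim|t|^{-3/2}.
\]
This is summable over the zeros. Hence $\int\log|f_r|\,d\sigma_1\to\int\log|f|\,d\sigma_1$, whereas
\[
\int\log|f_r|\,d\Pi=\log|f_r(\I)|\to A+\int\log|f|\,d\Pi.
\]
Since $F(t)=O(|t|^{-3/2})$, the sums over the zeros converge too. Thus $\cR(f)=\lim\cS(f_r)=\cS(f)+A\gamma\sin\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD20} R.~Bessonov and S.~Denisov, \emph{A spectral Szeg\H{o} theorem on the real line}, Adv. Math. \textbf{359} (2020), 106851.

\bibitem{BD21} R.~Bessonov and S.~Denisov, \emph{De Branges canonical systems with finite logarithmic integral}, Anal. PDE \textbf{14} (2021), 1509--1556.

\bibitem{BLY} R.~Bessonov, M.~Luki\'c and P.~Yuditskii, \emph{Reflectionless canonical systems, II. Almost periodicity and character-automorphic Fourier transforms}, arXiv:2011.05266.

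\bibitem{DEY} D.~Damanik, B.~Eichinger and P.~Yuditskii, \emph{Szeg\H{o}'s theorem for canonical systems: the Arov gauge and a sum rule}, arXiv:1907.03267.

\bibitem{DKS} D.~Damanik, R.~Killip and B.~Simon, \emph{Perturbations of orthogonal polynomials with periodic recursion coefficients}, Ann. of Math. (2) \textbf{171} (2010), 1931--2010.

\bibitem{EK16} J.~Eckhardt and A.~Kostenko, \emph{The inverse spectral problem for indefinite strings}, Invent. Math. \textbf{204} (2016), 939--977.

\bibitem{EK24} J.~Eckhardt and A.~Kostenko, \emph{Trace formulas and inverse spectral theory for generalized indefinite strings}, Invent. Math. \textbf{238} (2024), 391--502; arXiv:2311.01189.

\bibitem{FR} M.~Forester and C.~Remling, \emph{Topological properties of reflectionless canonical systems}, arXiv:2409.04862.

\bibitem{KS03} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. (2) \textbf{158} (2003), 253--321.

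\bibitem{KS09} R.~Killip and B.~Simon, \emph{Sum rules and spectral measures of Schr\"odinger operators with $L^2$ potentials}, Ann. of Math. (2) \textbf{170} (2009), 739--782.

\bibitem{Lev} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Mis} B.~Missaoui, \emph{Killip--Simon sum rules at infinite spectral multiplicity}, arXiv:2612.15714.

\bibitem{Mum} D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, Boston, 1984.

\bibitem{Rem11} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. (2) \textbf{174} (2011), 125--171.

\bibitem{Rem18} C.~Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, Berlin, 2018.

\bibitem{RS} C.~Remling and K.~Scarbrough, \emph{Oscillation theory and semibounded canonical systems}, J. Spectr. Theory \textbf{10} (2020), 1333--1359.

\bibitem{Yud} P.~Yuditskii, \emph{Killip--Simon problem and Jacobi flow on GMP matrices}, Adv. Math. \textbf{323} (2018), 811--865.

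\end{thebibliography}

\end{document}
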